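\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\BPFA}{\textsf{BPFA}}
\newcommand{\MM}{\textsf{MM}}
\newcommand{\FA}{\textsf{FA}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CH}{\textsf{CH}}
\renewcommand{\restriction}{\mathord{\upharpoonright}}

\title[Cardinal preserving forcing axioms]{On the consistency strength of cardinal preserving forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
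We prove that the Proper Forcing Axiom restricted to $\omega_1$-centered posets implies that there are no weak Kurepa trees, and that its restriction to $\omega_1$-centered posets of cardinality $\omega_2$ already makes $\omega_2$ inaccessible in $L$. We also show that a weakly compact cardinal suffices for the consistency of Martin's Maximum for posets with the $\omega_2$-chain condition.
\end{abstract}

\maketitle

\section{Introduction}

For a class $\Gamma$ of posets, the forcing axiom $\FA(\Gamma)$ says that any $\omega_1$ many dense subsets of a member of $\Gamma$ are met by a single filter. The classes of c.c.c., proper, and stationary set preserving posets give $\textsf{MA}_{\omega_1}$, the Proper Forcing Axiom $\PFA$, and Martin's Maximum $\MM$. The first of these is equiconsistent with $\ZFC$, while the other two require large cardinals. The usual proofs of this requirement apply the axiom to a poset that collapses a cardinal to $\omega_1$. A typical example is Baumgartner's proof \cite{Bau} that $\PFA$ rules out \emph{weak Kurepa trees}, that is, trees of height and size $\omega_1$ with more than $\omega_1$ cofinal branches. There one collapses the set of branches and then specializes the tree. This suggests asking whether a forcing axiom can have large cardinal strength if none of its posets collapses a cardinal.

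For a property $X$ of posets, let $\PFA(X)$ and $\MM(X)$ be the restrictions of $\PFA$ and $\MM$ to posets with property $X$. For a cardinal $\kappa$, let $\PFA(\kappa)$ and $\MM(\kappa)$ be the restrictions to posets of size at most $\kappa$. A poset is \emph{$\omega_1$-centered} if it is a union of $\omega_1$ many sets in each of which every finite subset has a lower bound in the poset. It is \emph{$\omega_1$-linked} if the same holds with pairs in place of finite subsets. Thus
\[
\text{size }\omega_1\ \Rightarrow\ \omega_1\text{-centered}\ \Rightarrow\ \omega_1\text{-linked}\ \Rightarrow\ \omega_2\text{-c.c.}\ \Rightarrow\ \omega_2\text{-preserving},
\]
and a proper $\omega_2$-c.c.\ poset preserves all cardinals.

At the left end of this scale no large cardinals are needed. Shelah showed this for $\PFA(\omega_1)$, and forced $\MM(\omega_1)$ from an inaccessible cardinal \cite{PIF}. Dobrinen, Krueger, Marun, Mota and Zapletal \cite{DKMMZ} then showed that $\MM(\omega_1)$ is also equiconsistent with $\ZFC$. The forcing axioms for several classes of proper $\omega_2$-c.c.\ posets of unrestricted size are likewise consistent relative to $\ZFC$, even with a large continuum; see Asper\'o and Mota \cite{AM} and Asper\'o and Tananimit \cite{AT}. Asper\'o and Golshani \cite{AG} treat $\MM(\omega_1)$ with a large continuum, together with a form of generic absoluteness for $\omega_1$-linked symmetrically proper posets. They ask whether all of $\PFA(\omega_2\text{-c.c.})$ is compatible with $2^\omega>\omega_2$. At the right end, Hamkins and Johnstone \cite{HJ} obtained $\PFA(\omega_2\text{-preserving})$ from a strongly unfoldable cardinal. We know of no earlier lower bound beyond $\ZFC$ for any of the four larger classes on the scale.

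Our main theorem shows that large cardinals are needed at the first step past size $\omega_1$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item $\PFA(\omega_1\text{-centered})$ implies that there are no weak Kurepa trees.
\item The forcing axiom for proper $\omega_1$-centered posets of size at most $\omega_2$ implies that no tree of height and size $\omega_1$ has exactly $\omega_2$ cofinal branches, and that $\omega_2$ is inaccessible in $L[x]$ for every $x\subset\omega_1$.
\end{enumerate}
Consequently, each of $\PFA(\omega_2)$, $\PFA(\omega_2\text{-c.c.})$ and $\PFA(\omega_2\text{-preserving})$ implies that $\omega_2$ is inaccessible in $L$.
\end{theorem}

So the theorem of \cite{DKMMZ} is optimal: it fails for posets of size $\omega_2$, even if they are required to be proper and $\omega_1$-centered. Theorem \ref{main} also bears on the question of Asper\'o and Golshani. If $M$ is an inner model of $\CH$ with $\omega_2^M=\omega_2$, then $(2^{<\omega_1})^M$ is a weak Kurepa tree in $V$. This gives the following.

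\begin{corollary}\label{noCH}
If $\PFA(\omega_1\text{-centered})$ holds, then no inner model of $\CH$ computes $\omega_2$ correctly.
\end{corollary}

The large continuum constructions mentioned above are all $\omega_2$-c.c.\ extensions of models of $\CH$. By the corollary, no construction of that kind can produce a model of $\PFA(\omega_2\text{-c.c.})$, whatever side conditions or large cardinals it uses.

The lower bound in Theorem \ref{main} is not far from the truth, and this remains so for stationary set preserving posets. Recall that a regular cardinal $\kappa$ is \emph{reflecting} if $V_\kappa\prec_{\Sigma_2}V$. In consistency strength this lies between an inaccessible and a Mahlo cardinal.

\begin{theorem}\label{upper}
\leavevmode
\begin{enumerate}
\item If $\kappa$ is Mahlo, then there is a proper $\kappa$-c.c.\ poset which forces $\kappa=\omega_2$ and $\MM(\omega_1\text{-linked})$.
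\item If $\kappa$ is weakly compact, then the same poset forces $\MM(\omega_2\text{-c.c.})$.
\item $\PFA(\omega_2\text{-preserving})$ is consistent relative to a reflecting cardinal.
\end{enumerate}
\end{theorem}

In particular, $\MM(\omega_2\text{-c.c.})$ can hold in a generic extension of $L$. By contrast, Bounded Martin's Maximum implies that every set has a sharp \cite{Sch}.

The proof of Theorem \ref{main} replaces the collapse of the set of branches by countably many applications of the forcing axiom. In each of them a master condition makes only one choice from a set of size $\omega_1$, and this keeps the poset $\omega_1$-centered. The axiom provides only $\omega_1$ many dense sets, so each poset also adds a combinatorial witness that its conclusion holds for all branches of the tree.

Two ingredients are adapted from earlier work. The idea of predicting, at the points of one club, the next point of the previous club comes from Shelah's proof that uniformization fails at $\omega_2$ (\cite{PIF}, Appendix, Section 3). The restriction we place on side conditions of different heights is a version of the stratified families of \cite{AT}. That paper uses Shelah's theorem to refute the forcing axiom for stationary set preserving $\omega_2$-c.c.\ posets and $\omega_2$ many dense sets.

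\section{Stationary Set Preserving With a Small Chain Condition}

We begin with Theorem \ref{upper}, which shows how little is needed for the axioms under discussion. The main theorem does not depend on this section. Parts (1) and (2) combine the reflection of chain conditions at large cardinals, as in Harrington and Shelah \cite{HS}, with an observation in the spirit of \cite{DKMMZ}: reflection can force a stationary set preserving poset to be proper.

Let $\kappa$ be Mahlo. Let $P_\kappa$ be the countable support iteration which at stage $\alpha<\kappa$ forces with the lottery sum of all proper posets whose underlying set is contained in $\alpha$, together with the trivial poset. We write $G$ for the generic filter and $G_\alpha$ for its initial segments.

We use the standard facts about such iterations (see \cite{PIF}). The poset $P_\kappa$ is proper, and so is its quotient over each $V[G_\alpha]$. For inaccessible $\alpha\le\kappa$, the poset $P_\alpha$ is a direct limit, has the $\alpha$-c.c., and may be regarded as a subset of $V_\alpha$. If $\alpha<\kappa$ is inaccessible and $\lambda<\alpha$, then a copy of $\mathrm{Col}(\omega_1,\lambda)$ occurs in the lottery at stage $\alpha$. By density, $2^{\omega_1}=\omega_2=\kappa$ in $V[G]$.

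\begin{lemma}\label{small}
Let $Q\in V[G]$ preserve stationary subsets of $\omega_1$. Let $\alpha<\kappa$, and let $R\in V[G_\alpha]$ be a suborder of $Q$ of size less than $\kappa$. Suppose that conditions incompatible in $R$ are incompatible in $Q$, and that every maximal antichain of $R$ in $V[G_\alpha]$ is predense in $Q$. Then $R$ is proper in $V[G_\alpha]$.
\end{lemma}

\begin{proof}
Since $\kappa$ is inaccessible in $V[G_\alpha]$, it suffices to show that in $V[G_\alpha]$ the poset $R$ preserves stationary subsets of $[\lambda]^\omega$ for all uncountable $\lambda<\kappa$. Let $S\in V[G_\alpha]$ be such a set and let $r\in R$. By properness of the quotient, $S$ is stationary in $V[G]$. In that model $\lambda$ is the union of a continuous increasing chain $\langle x_\xi\colon\xi<\omega_1\rangle$ of countable sets, and $\{\xi\colon x_\xi\in S\}$ is stationary.

Let $H\subset Q$ be generic over $V[G]$ with $r\in H$. Then $\{\xi\colon x_\xi\in S\}$, and therefore $S$, is stationary in $V[G][H]$. By our assumptions $H\cap R$ is $R$-generic over $V[G_\alpha]$, and $S$ is stationary in the smaller model $V[G_\alpha][H\cap R]$. So no $r\in R$ forces $S$ to be nonstationary.
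\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(1) and (2)]
Suppose that $p\in P_\kappa$ forces that $\dot Q$ is a stationary set preserving $\omega_2$-c.c.\ poset and that $\dot A_i$, for $i<\omega_1$, are maximal antichains of $\dot Q$. Assume either that $p$ forces $\dot Q$ to be $\omega_1$-linked, or that $\kappa$ is weakly compact. We find an extension of $p$ which forces that some filter meets every $\dot A_i$.

In $V[G]$, the intersection of $Q$ with a suitable elementary submodel of size $\kappa$, closed under $\omega_1$-sequences, is a regular suborder containing each $A_i$. It inherits the assumptions on $Q$. We may therefore assume that the underlying set of $Q$ is contained in $\kappa$. Write $Q\restriction\alpha$ for the suborder on $Q\cap\alpha$. In the linked case, fix a name for a partition of $Q$ into $\omega_1$ many linked sets.

There is a club $C\subset\kappa$ in $V$ such that $p$ forces the following for every inaccessible $\alpha\in C$.
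\begin{enumerate}
\item[(i)] Each $A_i$ is contained in $\alpha$. The poset $Q\restriction\alpha$, the sequence $\langle A_i\colon i<\omega_1\rangle$, and the restriction to $\alpha$ of the partition (if there is one) are given by $P_\alpha$-names.
\item[(ii)] Elements of $Q\restriction\alpha$ which are compatible in $Q$ are compatible in $Q\restriction\alpha$.
\item[(iii)] If $B\in V[G_\alpha]$ is predense in $Q\restriction\alpha$ and has size less than $\alpha$ in $V[G_\alpha]$, then $B$ is predense in $Q$.
\end{enumerate}
For (i), use the $\kappa$-c.c.\ to close under maximal antichains deciding the relevant atomic statements. For (ii) and (iii), choose in $V[G]$, for each $\beta<\kappa$, an ordinal $h(\beta)<\kappa$ with two properties. First, compatible conditions in $Q\cap\beta$ have a common extension in $Q\cap h(\beta)$. Second, for every $B\subset Q\cap\beta$ in $V[G_\beta]$ which is not predense in $Q$, some condition in $Q\cap h(\beta)$ is incompatible with all members of $B$. The $\kappa$-c.c.\ gives a club in $V$ of closure points of $h$. For inaccessible $\alpha$, a set $B$ as in (iii) is a subset of $\beta$ lying in $V[G_\beta]$ for some $\beta<\alpha$. So (ii) and (iii) hold at the inaccessible closure points.

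Next we find an inaccessible $\alpha\in C$ such that $p\in P_\alpha$ and $p$ forces that $Q\restriction\alpha$ is $\alpha$-c.c.\ in $V[G_\alpha]$. In the linked case, any inaccessible $\alpha\in C$ with $p\in P_\alpha$ works, by (i) and (ii).

In the weakly compact case, let $Z$ be the set of pairs $(p',\xi)$ such that $p'\le p$ and $p'\Vdash\xi\in\dot Q$, with the incompatibility relation of $P_\kappa*\dot Q$. That $Z$ has no antichain of size $\kappa$ is a true $\Pi^1_1$ statement over $V_\kappa$. So there is an inaccessible $\alpha\in C$ with $p\in P_\alpha$ such that $Z\cap V_\alpha$ has no antichain of size $\alpha$. Suppose that some $p'\le p$ in $P_\alpha$ forced $\langle\dot\xi_\nu\colon\nu<\alpha\rangle$ to enumerate an antichain of $Q\restriction\alpha$ without repetitions. Choose $p_\nu\le p'$ in $P_\alpha$ forcing $\dot\xi_\nu=\xi_\nu$. By (ii), the pairs $(p_\nu,\xi_\nu)$ would form an antichain of size $\alpha$ in $Z\cap V_\alpha$, which is impossible.

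By (ii), (iii) and Lemma \ref{small}, $p$ forces that $Q\restriction\alpha$ is proper in $V[G_\alpha]$. Extend $p$ so that it selects this poset in the lottery at stage $\alpha$. The generic filter added at that stage meets each $A_i$, and it generates a filter on $Q$.
\end{proof}

For part (3) we use two known results on the Bounded Proper Forcing Axiom $\BPFA$. Goldstern and Shelah \cite{GS} showed that it can be forced over $L$ from a reflecting cardinal. Bagaria \cite{Bag} showed that it is equivalent to $\Sigma_1$-absoluteness of $H(\omega_2)$ under proper forcing. The following proposition then gives Theorem \ref{upper}(3). The use of the nonexistence of $0^\sharp$ follows \cite{HJ}.

\begin{proposition}
If $\BPFA$ holds and $0^\sharp$ does not exist, then $\PFA(\omega_2\text{-preserving})$ holds.
\end{proposition}

\begin{proof}
Let $Q$ be a proper $\omega_2$-preserving poset on a set of ordinals, and let $D_i$, for $i<\omega_1$, be dense. In an extension $V[H]$ by $Q$ there is a directed $F\subset H$ of size at most $\omega_1$ which meets every $D_i$. By Jensen's covering theorem, $F$ is contained in a set $Y\in L$ which has size $\omega_1$ in $V[H]$. Since $\omega_2$ is preserved, $Y$ has size $\omega_1$ in $V$. The existence of a directed subset of $Q\cap Y$ meeting every $D_i\cap Y$ is thus equivalent to a $\Sigma_1$ statement with a parameter in $H(\omega_2)^V$. It holds in $V[H]$, so it holds in $V$.
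\end{proof}

\section{Proving the Main Theorem}

For a tree $T$ of height $\omega_1$, let $[T]$ be the set of its cofinal branches and let $T_\xi$ be its $\xi$-th level. For $b\in[T]$, let $b(\xi)$ be the node of $b$ in $T_\xi$. From now on, \emph{branch} means cofinal branch. We say that $b$ \emph{avoids} a set $K\subset T$ if $b\cap K=\emptyset$.

Fix a tree $T$ of height and size $\omega_1$ with at least one branch. Replacing $T$ by the tree of proper initial segments of its branches changes neither its size nor its number of branches. After doing so and enumerating the nodes suitably, we may assume the following.
\begin{itemize}
\item Every node lies on a branch.
\item Nodes of limit height with the same predecessors are equal.
\item The underlying set of $T$ is $\omega_1$, and $u<_Tv$ implies $u<v$.
\end{itemize}

\begin{definition}
A \emph{club system} is a map $b\mapsto C(b)$ from $[T]$ to the closed unbounded subsets of $\omega_1$ for which there are sets $U_\delta\subset T$, for $\delta<\omega_1$, with
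\[
C(b)=\{\delta<\omega_1\colon b\text{ avoids }U_\delta\}\quad\text{for all }b\in[T].
\]
\end{definition}

The pointwise intersection of countably many club systems is a club system, as one sees by taking the union of the corresponding sets $U_\delta$.

\begin{definition}
A matrix $\mathbf K=\langle K_{\delta,i}\colon\delta,i<\omega_1\rangle$ of subsets of $T$ is \emph{admissible} if the following holds. Whenever $\delta<\omega_1$ and $a\subset[T]$ is a countable set on which $b\mapsto b(\delta)$ is injective, there is $i<\omega_1$ such that every $b\in a$ avoids $K_{\delta,i}$.

A \emph{solution} for $\mathbf K$ is a pair $(f,C)$, where $f\colon\omega_1\to\omega_1$ and $C$ is a club system, such that every $b\in[T]$ avoids $K_{\delta,f(\delta)}$ for all $\delta\in C(b)$.
\end{definition}

All of our applications of the forcing axiom are to posets supplied by the next theorem.

\begin{theorem}\label{posetQ}
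For every admissible matrix $\mathbf K$ there are a proper $\omega_1$-centered poset $Q$ and $\omega_1$ many dense subsets of $Q$ such that, if some filter meets all of them, then $\mathbf K$ has a solution. If $|[T]|\le\omega_2$, then $|Q|\le\omega_2$.
\end{theorem}

We first derive Theorem \ref{main} from this. Two further facts are needed, neither of which involves forcing.

\begin{proposition}\label{few}
If every admissible matrix has a solution, then $|[T]|\le\omega_1$.
\end{proposition}

\begin{proof}
We define a pointwise decreasing sequence $\langle C^k\colon k<\omega\rangle$ of club systems.

First let $K_{\delta,i}=\{u\in T_\delta\colon u\ge i\}$. This matrix is admissible, since countably many nodes are bounded in $\omega_1$. Let $(g,C^0)$ be a solution, so that $b(\delta)<g(\delta)$ whenever $\delta\in C^0(b)$. For each $\delta$, choose nodes $t_{\delta,n}\in T_\delta$, for $n<\omega$, which include all members of $T_\delta\cap g(\delta)$. Repetitions are allowed.

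Suppose that $C^k$ has been defined, with witnessing sets $U_\varepsilon$ for $\varepsilon<\omega_1$. Fix $n<\omega$. We define a matrix whose second index ranges over the nodes $v$ of $T$. If $v>_Tt_{\delta,n}$, let $K_{\delta,v}$ be the set of all $u\ge_Tt_{\delta,n}$ such that either $u$ is incomparable with $v$, or some $u'\le_Tu$ belongs to $U_{\hgt(v)}$. For all other $v$, let $K_{\delta,v}=T$.

Let $v>_Tt_{\delta,n}$. A branch which does not contain $t_{\delta,n}$ avoids $K_{\delta,v}$. A branch $b$ which contains $t_{\delta,n}$ avoids $K_{\delta,v}$ if and only if $v\in b$ and $\hgt(v)\in C^k(b)$.

It follows that the matrix is admissible. Indeed, if $b\mapsto b(\delta)$ is injective on $a$, then at most one $b\in a$ contains $t_{\delta,n}$. If there is such a $b$, take $v=b(\varepsilon)$ for some $\varepsilon\in C^k(b)$ above $\delta$. Otherwise take any $v>_Tt_{\delta,n}$.

Let $(f_{k,n},C^{k,n})$ be a solution for this matrix, and put
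\[
C^{k+1}(b)=C^k(b)\cap\bigcap_{n<\omega}C^{k,n}(b).
\]
The construction guarantees the following for every branch $b$.
\begin{enumerate}
\item[$(*)$] If $\delta\in C^{k+1}(b)$ and $b(\delta)=t_{\delta,n}$, then $f_{k,n}(\delta)$ is a node of $b$ whose height is greater than $\delta$ and belongs to $C^k(b)$.
\end{enumerate}

Let $C(b)=\bigcap_kC^k(b)$. We show that $b\mapsto b(\min C(b))$ is an injection of $[T]$ into $T$. Suppose that it takes the same value at $b$ and $b'$. Then
\[
E=\{\delta\in C(b)\cap C(b')\colon b(\delta)=b'(\delta)\}
\]
is nonempty. It is closed, because nodes of limit height are determined by their predecessors. If $E$ has no largest element, then it is unbounded in $\omega_1$, and so $b=b'$.

So let $\delta\in E$. Since $\delta\in C^0(b)$, there is $n$ with $b(\delta)=b'(\delta)=t_{\delta,n}$. Let $\varepsilon_k$ be the height of $f_{k,n}(\delta)$. Applying $(*)$ to both branches gives
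\[
\delta<\varepsilon_k,\qquad \varepsilon_k\in C^k(b)\cap C^k(b'),\qquad b(\varepsilon_k)=b'(\varepsilon_k).
\]
Choose an infinite $I\subset\omega$ on which $k\mapsto\varepsilon_k$ is nondecreasing, and let $\varepsilon=\sup_{k\in I}\varepsilon_k$. For each $k$, the closed set $C^k(b)\cap C^k(b')$ contains $\varepsilon_j$ for all $j\ge k$, so it contains $\varepsilon$. Also $b(\varepsilon)=b'(\varepsilon)$. Hence $\varepsilon$ is an element of $E$ above $\delta$.
\end{proof}

The second fact is known, even for Kurepa trees, by a variant of Solovay's construction; see Po\'or and Shelah \cite{PS}. We include a short proof of the version we need.

\begin{lemma}\label{exact}
If $\omega_2$ is not inaccessible in $L[x]$ for some $x\subset\omega_1$, then there is a tree of height and size $\omega_1$ with exactly $\omega_2$ branches.
\end{lemma}

\begin{proof}
In $L[x]$, \textsf{GCH} holds from $\omega_1^V$ onward, so $\omega_2$ is a successor cardinal there. By coding more information into $x$, we may assume that $L[x]$ computes both $\omega_1$ and $\omega_2$ correctly. Then $\CH$ holds in $L[x]$.

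For $\eta<\omega_2$, let $\Sigma_\eta$ be the complete theory of $L_{\omega_2}[x]$ in the language with $\in$, a predicate for $x$, a constant $c$ for $\eta$, and a constant $c_\xi$ for each $\xi<\omega_1$. Let $\Sigma_\eta\restriction\delta$ consist of the sentences in $\Sigma_\eta$ which mention no $c_\xi$ with $\xi\ge\delta$. The pairs $(\delta,\Sigma_\eta\restriction\delta)$, ordered by restriction, form a tree of height $\omega_1$. It has size $\omega_1$, by $\CH$ in $L[x]$.

The structure $L_{\omega_2}[x]$ has definable Skolem functions, and in it every set has size at most $\omega_1$. So the Skolem hull of the constants is transitive, and $\Sigma_\eta$ determines $\eta$. Thus the tree has at least $\omega_2$ branches.

Conversely, a branch yields a complete theory $\Sigma$, every countable subset of which is contained in some $\Sigma_\eta$. The model of $\Sigma$ generated by the Skolem terms is therefore well-founded. Let $M$ be its transitive collapse. If $\Sigma$ contains the sentence $t\in c_\xi$, then it contains $t=c_\zeta$ for some $\zeta<\xi$. Hence $c_\xi$ denotes $\xi$ in $M$. The theory also says that every member of the predicate is a countable ordinal, so the predicate denotes $x$. Thus $M=L_\gamma[x]$ for some $\gamma<\omega_2$. Since $\Sigma$ is determined by $\gamma$ and the interpretation of $c$, there are at most $\omega_2$ branches.
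\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under $\PFA(\omega_1\text{-centered})$, Theorem \ref{posetQ} gives a solution for every admissible matrix, so $|[T]|\le\omega_1$ by Proposition \ref{few}. This proves (1). If $|[T]|=\omega_2$, then the posets involved have size at most $\omega_2$, and the same argument gives a contradiction under the hypothesis of (2). The remaining assertion of (2) follows from Lemma \ref{exact}.
\end{proof}

It remains to prove Theorem \ref{posetQ}. Fix an admissible matrix $\mathbf K$. A branch avoids a set exactly when it avoids the $<_T$-minimal elements of that set. So we may assume that \emph{every $K_{\delta,i}$ is an antichain of $T$}.

Fix a family $\mathcal A$ of countable subsets of $[T]$ such that every countable subset of $[T]$ is contained in a member of $\mathcal A$. If $|[T]|\le\omega_2$, choose $\mathcal A$ of size at most $\omega_2$. For $a\in\mathcal A$, let $\xi(a)$ be the least $\xi$ such that $b\mapsto b(\xi)$ is injective on $a$. Let $w(a)<\omega_1$ be the least ordinal greater than $\xi(a)$ and greater than $b(\xi(a))$ for all $b\in a$.

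In the following definition, a triple $(u,\beta,\delta)$ removes the interval $(\beta,\delta]$ from the club of every branch through $u$. A pair $(\varepsilon,a)$ promises that $\varepsilon$ will stay in the club of each member of $a$ for which the choice made at $\varepsilon$ is correct.

\begin{definition}\label{defQ}
The conditions of $Q$ are the triples $p=\langle f_p,R_p,A_p\rangle$ satisfying the following.
\begin{enumerate}
\item $f_p$ is a finite partial function from the nonzero countable limit ordinals to $\omega_1$. For $\delta\in\dom(f_p)$ we write $K^p_\delta$ for $K_{\delta,f_p(\delta)}$.
\item $R_p$ is a finite set of triples $(u,\beta,\delta)$ with $\beta<\delta$, $\delta\in\dom(f_p)$ and $u\in K^p_\delta$.
\item If $(u,\beta,\delta)$ and $(u',\beta,\delta')$ are in $R_p$, and $u$ and $u'$ are comparable in $T$, then $\delta=\delta'$.
\item $A_p$ is a finite subset of $\dom(f_p)\times\mathcal A$. We call $\varepsilon$ a \emph{level of $A_p$} if $(\varepsilon,a)\in A_p$ for some $a$.
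\item If $(\varepsilon,a)\in A_p$, $(u,\beta,\delta)\in R_p$ and $\beta<\varepsilon\le\delta$, then no $b\in a$ which avoids $K^p_\varepsilon$ contains $u$.
\item If $\varepsilon$ is a level of $A_p$, then $f_p(\varepsilon')<\varepsilon$ for all $\varepsilon'\in\dom(f_p)\cap\varepsilon$, and $w(a')<\varepsilon$ for all $(\varepsilon',a')\in A_p$ with $\varepsilon'<\varepsilon$.
\end{enumerate}
We let $q\le p$ if $f_p\subset f_q$, $R_p\subset R_q$ and $A_p\subset A_q$.
\end{definition}

Clearly $|Q|\le\omega_1+|\mathcal A|$. Finitely many conditions which agree on $f_p$, on $R_p$, and on the set $\{(\varepsilon,w(a))\colon(\varepsilon,a)\in A_p\}$ have a common extension, obtained by taking the union of their third coordinates. There are only $\omega_1$ many possibilities for these data, so $Q$ is $\omega_1$-centered.

For a nonzero limit ordinal $\delta<\omega_1$ and $u\in T$, let $D_{\delta,u}$ be the set of all $p$ such that $\delta\in\dom(f_p)$ and either $u\notin K^p_\delta$, or $(u,\beta,\delta)\in R_p$ for some $\beta$.

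\begin{lemma}\label{dense}
Each $D_{\delta,u}$ is dense. If some filter meets all of these sets, then $\mathbf K$ has a solution.
\end{lemma}

\begin{proof}
Let $p\in Q$. If $\delta\notin\dom(f_p)$, we can add $\delta$ to the domain with value $0$. So assume that $\delta\in\dom(f_p)$ and $u\in K^p_\delta$. Choose $\beta<\delta$ above every element of $\dom(f_p)\cap\delta$ and different from all middle coordinates occurring in $R_p$. Then adding $(u,\beta,\delta)$ to $R_p$ preserves (3). The only new instances of (5) have $\varepsilon=\delta$, and they hold because a branch through $u$ does not avoid $K^p_\delta$.

Now let $G$ be a filter meeting every $D_{\delta,u}$. Let $f=\bigcup_{p\in G}f_p$, extended by $0$ to all of $\omega_1$, and let $R=\bigcup_{p\in G}R_p$. For a nonzero limit ordinal $\varepsilon$, put
\[
U_\varepsilon=\{u\colon (u,\beta,\delta)\in R\text{ for some }\beta<\varepsilon\le\delta\}.
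\]
For all other $\varepsilon$, put $U_\varepsilon=T$.

Let $b$ be any branch, and let $C(b)$ be the set of $\varepsilon$ such that $b$ avoids $U_\varepsilon$. This set is obtained from the nonzero limit ordinals by removing open sets of the form $(\beta,\delta]$, so it is closed. By (3), for each $\beta$ there is at most one $\delta=h(\beta)$ such that $(u,\beta,\delta)\in R$ for some $u\in b$. Every nonzero limit ordinal closed under the partial function $h$ belongs to $C(b)$, so $C(b)$ is unbounded.

Finally, suppose that $\delta$ is a nonzero limit ordinal and $u\in b\cap K_{\delta,f(\delta)}$. Since $G$ meets $D_{\delta,u}$, we have $u\in U_\delta$, and so $\delta\notin C(b)$. Thus $(f,C)$ is a solution.
\end{proof}

To prove properness we use the next lemma. It is a relative of the argument of Baumgartner, Malitz and Reinhardt \cite{BMR} for specializing trees. Fix a sufficiently large regular cardinal $\theta$.

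\begin{lemma}\label{chains}
Let $N\prec H(\theta)$ be countable with $T\in N$, and let $X\in N$ be a subset of $T^m$, where $m<\omega$. Suppose that $X$ contains a tuple none of whose coordinates lies on a branch belonging to $N$. Then for every finite family $\mathcal C$ of chains of $T$, there is a tuple in $X\cap N$ with no coordinate in $\bigcup\mathcal C$.
\end{lemma}

\begin{proof}
Let $n=|\mathcal C|$. Say that $Y\subset X$ is \emph{covered} if there are $n$ chains such that every tuple in $Y$ has a coordinate in their union. If the conclusion fails, then $X\cap N$ is covered. Hence every finite subset of $X$ which belongs to $N$ is covered. By elementarity, every finite subset of $X$ is covered.

The chains form a closed subset of the compact space $2^T$. For a fixed tuple, having a coordinate in $c_0\cup\dots\cup c_{n-1}$ is a closed condition on $(c_0,\dots,c_{n-1})$. So $X$ itself is covered, and by elementarity it is covered by chains in $N$.

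It follows that some coordinate $u$ of the given tuple lies in a chain $c\in N$. If $c$ is uncountable, its downward closure is a branch in $N$ through $u$. If $c$ is countable, then $u\in N$, and again $u$ lies on a branch in $N$. Both cases contradict the hypothesis.
\end{proof}

\begin{proposition}\label{proper}
The poset $Q$ is proper.
\end{proposition}

\begin{proof}
Let $N\prec H(\theta)$ be countable and contain $T$, $\mathbf K$ and $\mathcal A$. Let $\gamma=N\cap\omega_1$ and let $p_0\in Q\cap N$. Distinct branches in $N$ differ below height $\gamma$. By admissibility there is $i<\omega_1$ such that every branch in $N$ avoids $K_{\gamma,i}$. Choose $a^*\in\mathcal A$ containing $[T]\cap N$, and let
\[
p_1=\langle f_{p_0}\cup\{(\gamma,i)\},\ R_{p_0},\ A_{p_0}\cup\{(\gamma,a^*)\}\rangle.
\]
Since $p_0\in N$, this is a condition extending $p_0$. We show that it is a master condition for $N$.

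Let $D\in N$ be dense and open, and let $p\le p_1$ belong to $D$. We must find $r\in D\cap N$ compatible with $p$. Enumerate $R_p$ as $\{(u_k,\beta_k,\delta_k)\colon k<m\}$. Call an index $k$
\begin{itemize}
\item \emph{low} if $u_k$, $\beta_k$ and $\delta_k$ are all less than $\gamma$;
\item \emph{high} if $\beta_k\ge\gamma$;
\item \emph{exposed} otherwise.
\end{itemize}

\begin{claim}\label{exposed}
If $k$ is exposed, then $u_k$ lies on no branch in $N$. In particular, $u_k\ge\gamma$.
\end{claim}

\begin{proof}
If $\delta_k\ge\gamma$, then $\beta_k<\gamma\le\delta_k$. The first assertion then follows from (5) applied to $(\gamma,a^*)$, since the branches in $N$ belong to $a^*$ and avoid $K^p_\gamma$.

If $\delta_k<\gamma$, then $u_k\ge\gamma$ because $k$ is not low. By (6) we have $f_p(\delta_k)<\gamma$, so the antichain $K^p_{\delta_k}$ is in $N$. If a branch $b\in N$ contained $u_k$, then $u_k$ would be the unique element of $b\cap K^p_{\delta_k}$ and would belong to $N$, a contradiction.

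The last assertion holds because every node in $N$ lies on a branch in $N$.
\end{proof}

Let $(\varepsilon_l,a_l)$, for $l<n$, list the members of $A_p$ whose first coordinate is less than $\gamma$. By (6), each $w(a_l)$ is less than $\gamma$, and $f_p$ maps $\dom(f_p)\cap\gamma$ into $\gamma$. Fix $\sigma<\gamma$ which is greater than every $w(a_l)$ and greater than every ordinal below $\gamma$ occurring in $f_p$ or $R_p$.

A \emph{copy} of $p$ is a condition $r\in D$, together with an enumeration $\{(\bar u_k,\bar\beta_k,\bar\delta_k)\colon k<m\}$ of $R_r$, such that:
\begin{enumerate}
\item[(a)] $f_r\restriction\sigma=f_p\restriction\sigma$, and $A_r$ and $A_p$ have the same levels below $\sigma$;
\item[(b)] if $k$ is low, then $(\bar u_k,\bar\beta_k,\bar\delta_k)=(u_k,\beta_k,\delta_k)$;
\item[(c)] if $k$ is high, then $\bar\beta_k\ge\sigma$;
\item[(d)] if $k$ is exposed, then $\bar\beta_k=\beta_k$ and $\bar u_k\ge\sigma$, and for each $l<n$ the nodes $\bar u_k$ and $u_k$ have the same $<_T$-predecessors in $T_{\xi(a_l)}\cap\sigma$.
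\end{enumerate}
Apart from $D$, $Q$ and $T$, this definition uses only finitely many ordinals below $\gamma$. So the set $X$ of all tuples $\langle\bar u_k\colon k\text{ exposed}\rangle$ arising from copies of $p$ belongs to $N$. Since $p$ is a copy of itself, $\langle u_k\colon k\text{ exposed}\rangle\in X$.

Let $\mathcal C$ consist of the following chains, for each exposed $k$:
\begin{itemize}
\item the chain $\{v\colon v\le_Tu_k\}$;
\item for each $l<n$, the branch $b\in a_l$ with $b(\xi(a_l))<_Tu_k$, if there is one.
\end{itemize}
By the definition of $\xi(a_l)$, there is at most one such branch for each $k$ and $l$. So $\mathcal C$ is finite. By Claim \ref{exposed}, Lemma \ref{chains} and elementarity, there is a copy $r\in N$ of $p$ such that
\[
\bar u_k\notin\textstyle\bigcup\mathcal C\quad\text{for all exposed }k.\tag{$\dagger$}
\]

We verify that $s=\langle f_p\cup f_r,\ R_p\cup R_r,\ A_p\cup A_r\rangle$ is a condition. We have $\dom(f_r)\subset\gamma$ and $\dom(f_p)\cap\gamma\subset\sigma$, so $f_p\cup f_r$ is a function by (a). Clauses (1), (2) and (4) follow. For (3) and (5), we only need to compare an item of $p$ with an item of $r$. Triples with low index belong to both $R_p$ and $R_r$, so they may be ignored.

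\emph{Clause (3).} Suppose that $k$ and $j$ are not low and that $\beta_k=\bar\beta_j$. This ordinal is less than $\gamma$, so $k$ is exposed and $\beta_k<\sigma$. By (c), $j$ is exposed as well. Since $\bar u_j<\gamma\le u_k$, these two nodes can be comparable only if $\bar u_j\le_Tu_k$. This is excluded by $(\dagger)$.

\emph{Clause (5), for a pair from $r$ and a triple from $p$.} Let $(\varepsilon,a)\in A_r$, and suppose that $k$ is not low and $\beta_k<\varepsilon\le\delta_k$. As $\varepsilon<\gamma$, the index $k$ is exposed. The set $a$ is countable and belongs to $N$, so $a\subset N$. By Claim \ref{exposed}, no member of $a$ contains $u_k$.

\emph{Clause (5), for a pair from $p$ and a triple from $r$.} Let $(\varepsilon,a)\in A_p$, and suppose that $j$ is not low and $\bar\beta_j<\varepsilon\le\bar\delta_j$. Then $\varepsilon<\gamma$, so $(\varepsilon,a)=(\varepsilon_l,a_l)$ for some $l<n$, and $\varepsilon<\sigma$. By (c), $j$ is exposed. Suppose that $\bar u_j\in b$ for some $b\in a_l$, and let $v=b(\xi(a_l))$. Then
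\[
v<w(a_l)<\sigma\le\bar u_j.
\]
As $v$ and $\bar u_j$ both lie on $b$, we get $v<_T\bar u_j$. By (d), $v<_Tu_j$. Hence $b\in\mathcal C$, contradicting $(\dagger)$.

\emph{Clause (6).} Let $\varepsilon$ be a level of $A_p\cup A_r$. If $\varepsilon<\sigma$, then by (a) it is a level of both $A_p$ and $A_r$, and we apply (6) to each condition separately. If $\sigma\le\varepsilon<\gamma$, then it is a level of $A_r$, and the values $f_p(\varepsilon')$ and $w(a')$ contributed by $p$ at ordinals $\varepsilon'<\varepsilon$ are all less than $\sigma$. If $\varepsilon\ge\gamma$, then it is a level of $A_p$, and the values contributed by $r$ are all less than $\gamma$.

Thus $s$ is a common extension of $p$ and $r$.
\end{proof}

This proves Theorem \ref{posetQ}, and with it Theorem \ref{main}.

\section{Final Remarks}

Our upper and lower bounds do not meet. Theorems \ref{main} and \ref{upper} place $\PFA(\omega_2\text{-c.c.})$ and $\PFA(\omega_2\text{-preserving})$ between an inaccessible and a reflecting cardinal. They place $\MM(\omega_2\text{-c.c.})$ between an inaccessible and a weakly compact cardinal.

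\begin{question}
Is any of these three axioms equiconsistent with an inaccessible cardinal?
\end{question}

We also leave open the question of Asper\'o and Golshani. Moore \cite{Moore} showed that $\BPFA$ implies $2^\omega=\omega_2$, using posets which collapse cardinals. Theorem \ref{main} shows that such posets can sometimes be replaced by countably many cardinal preserving ones, but we have not been able to do this for his argument.

\begin{question}
Does $\PFA(\omega_2\text{-c.c.})$ imply $2^\omega=\omega_2$?
\end{question}

Foreman and Larson showed, in unpublished work, that $\MM(\omega_2)$ implies $2^\omega=\omega_2$. The corresponding problem for proper, and even for semiproper, posets of size $\omega_2$ is recorded as open in \cite{AM}. It belongs to the same circle of questions, because if $2^\omega>\omega_2$, then no proper poset of size $\omega_2$ collapses $\omega_2$.

To see this, let $\dot g$ name a surjection from $\omega_1$ onto $\omega_2^V$, and let $N$ be a countable elementary submodel containing $\dot g$. A master condition for $N$ forces that $N\cap\omega_2^V$ is the image of $N\cap\omega_1$ under $\dot g$. So that condition and $N\cap\omega_1$ together determine $N\cap\omega_2$. But every club in $[\omega_2]^\omega$ has at least $2^\omega$ elements \cite{BT}. This is also why the lower bound for $\PFA(\omega_2)$ in Theorem \ref{main} does not follow from the usual collapsing arguments.

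\begin{question}
Does $\PFA(\omega_2)$ imply $2^\omega=\omega_2$?
\end{question}

\end{document}
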